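\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nyg}{\mathcal{N}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Arith}[1]{\operatorname{Arith}^{S^1}(#1)}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\title{Special Values without Semi-simplicity,\\ One Eigenvector at a Time}
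\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hyslop removed the semi-simplicity hypothesis from Milne's formula for the zeta values of a smooth proper $\Fp$-scheme, using an Euler characteristic for modules over the cochains on a circle. We give a short proof of this theorem, including the construction of the Euler characteristic. The construction rests on the augmentation sequence of an exterior algebra. The formula follows by coning off one Frobenius eigenvector at a time, in a single induction that serves for every prime and every twist. The proof needs no higher $K$-theory, no classification of modules, and no theory of $F$-gauges.
\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

\subsection{Where Things Stand}
For a scheme $X$ of finite type over $\Fp$, put
\[
Z(X,t)=\prod_{x\text{ closed}}(1-t^{\deg x})^{-1},\qquad \zeta(X,s)=Z(X,p^{-s}).
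\]
Since $Z(X,t)\in\Q(t)$ by \cite{Dwork}, each $n\in\Z$ determines an integer $\rho_n$ and a number $C(X,n)\in\Q^\times$ with
\[
\zeta(X,s)\sim C(X,n)\,(1-p^{n-s})^{-\rho_n}\qquad\text{as }s\to n.
\]
For smooth proper $X$, the prime-to-$p$ part of $C(X,n)$ was described cohomologically by Bayer--Neukirch \cite{BN} and Schneider \cite{Schneider}, and the $p$-part by Milne \cite{Milne}. At a pole, these formulae need Frobenius to be semi-simple at the eigenvalue $p^n$, since otherwise the Euler characteristic appearing in them is undefined.

Two ways around this are known. Hyslop \cite{Hyslop} extends the Euler characteristic by means of $K$-theory, and obtains Milne's formula unconditionally. Mondal \cite{Mondal} independently introduced a stable Bockstein characteristic, and proves the $p$-part of the formula for dualizable $F$-gauges by reduction to $p$-divisible groups. Illusie \cite[Theorem 5]{IllusieZeta} proves a counterpart of Mondal's formula over the Raynaud ring using Ekedahl's d\'evissage, and Zhang \cite{Zhang} shows that these last two formulae are equivalent. The two theorems below are Hyslop's. Our contribution is a simpler proof of them.

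\subsection{The Euler Characteristic}
Let $R$ be a Dedekind domain and let $\Lambda=C(S^1,R)$ be the algebra of cochains on the circle. Call a $\Lambda$-module \emph{torsion} if its total cohomology is a finitely generated torsion $R$-module. Following \cite[Definition 2.9]{Hyslop}, write $\Arith{R}_{\tors}$ for the category of these modules, and $\Arith{R}$ for the thick subcategory of $\Lambda$-modules that they generate together with $\Lambda$.

\begin{theorem}[{\cite[Theorem 1.2]{Hyslop}}]\label{K0}
The natural map
\[
\Z\cdot[\Lambda]\oplus K_0(\Arith{R}_{\tors})\longrightarrow K_0(\Arith{R})
\]
is an isomorphism.
\end{theorem}

\begin{definition}\label{defchi}
Let $R$ be $\Z$ or $\Z_q$, for a prime $q$. We denote by $\chi(-,e)$ the unique homomorphism $K_0(\Arith{R})\to\Q^\times$ that sends $\Lambda$ to $1$ and a torsion module $T$ to $\chi(T):=\prod_i(\#H^i(T))^{(-1)^i}$.
\end{definition}

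\begin{remark}
The original proof of Theorem \ref{K0} uses Mathew's classification of perfect modules over the fraction field \cite{Mathew}, the localization sequence through $K_1$, and two applications of a theorem of Burklund--Levy \cite{BL}. These reduce it to the vanishing of the classes of the modules $C(S^1,R/\mathfrak p)$, which Hyslop reads off from the augmentation sequence. We observe that tensoring with that sequence kills the class of \emph{every} perfect torsion module (Lemma \ref{vanish}), so the reduction is unnecessary.
\end{remark}

\subsection{The Special Value Formula}
Let $R\Gamma(X,\Z_q(n))$ denote \'etale cohomology if $q\ne p$ and syntomic cohomology if $q=p$. It is a module over $R\Gamma(\operatorname{Spec}\Fp,\Z_q)\simeq C(S^1,\Z_q)$, as we recall in \S\ref{values}. Put
\[
\chi(X,\mathcal O_X,n)=\sum_{i\ge0,\ 0\le j\le n}(-1)^{i+j}(n-j)\dim_{\Fp}H^i(X,\Omega^j_X).
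\]

\begin{theorem}[{\cite[Theorem 1.7]{Hyslop}}]\label{main}
Let $X$ be smooth and proper over $\Fp$, and let $n\in\Z$. For each prime $q$, the module $R\Gamma(X,\Z_q(n))$ lies in $\Arith{\Z_q}$. Almost all factors of
\[
\chi(X,\widehat\Z(n),e):=\prod_q\chi(R\Gamma(X,\Z_q(n)),e)
\]
are equal to $1$, and as $s\to n$,
\[
\zeta(X,s)\sim\pm\,\chi(X,\widehat\Z(n),e)\,p^{\chi(X,\mathcal O_X,n)}\,(1-p^{n-s})^{-\rho_n}.
\]
\end{theorem}

\begin{proof}
Corollaries \ref{ell} and \ref{p} prove the first assertion and compute $|C(X,n)|_q^{-1}$ for every $q$. It remains only to note that a number $C\in\Q^\times$ has $|C|_q=1$ for almost all $q$, and that $C=\pm\prod_q|C|_q^{-1}$.
\end{proof}

\begin{remark}
We keep Hyslop's idea of discarding the eigenvalue $p^n$ by means of an object whose cohomology is perfect over $\Lambda$. In \cite{Hyslop} this is done by building integral Jordan blocks and lifting maps out of them, once for lisse sheaves and once for $F$-gauges, after a separate recognition theorem has placed the cohomology in $\Arith{\Z_q}$. Here we lift only a single eigenvector, which takes one long exact sequence. We do so for an arbitrary pair of parallel maps of complexes (Theorem \ref{local}). This treats all $q$ and $n$ together, and the same induction proves membership in $\Arith{\Z_q}$. The case with no eigenvector and the computation of the correcting factor are not new, and are credited where they appear.
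\end{remark}

\begin{remark}
We also obtain the $\ell$-adic formula in the finite type case (Corollary \ref{ell}). The $p$-adic finite type results of \cite[\S4.2]{Hyslop} are deduced there from the smooth proper case by cdh descent, and we do not revisit that deduction.
\end{remark}

\subsection{Conventions and Notation}
Modules are objects of derived $\infty$-categories, tensor products are derived, and indexing is cohomological. A module is \emph{perfect} if it lies in the thick subcategory generated by the ring. When a map $P\to A$ is understood, $A/P$ is its cofiber. We normalize $|q|_q=q^{-1}$.

Only the associative structure of $\Lambda$ plays a role. Taking normalized cochains on the circle with one vertex and one edge, we identify $\Lambda$ with the dg algebra $R[e]/(e^2)$, where $e$ has degree $1$ and the differential is zero. We use right modules.

\section{Multiplicative Euler Characteristics}

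\subsection{Complexes with Finite Cohomology}
On complexes with finite total cohomology, $\chi$ is multiplicative in fiber sequences, by the long exact sequence. We need one standard index computation; compare \cite[\S5]{Tate} and \cite[Lemma 3.6]{Hyslop}.

\begin{lemma}\label{index}
Let $a,f\colon N\to M$ be maps of perfect $\Z_q$-complexes which both become equivalences after inverting $q$. Then
\[
\frac{\chi(\cofib a)}{\chi(\cofib f)}=\prod_i\bigl|\det\bigl(a^{-1}f\mid H^i(N)[1/q]\bigr)\bigr|_q^{(-1)^i}.
\]
\end{lemma}

\begin{proof}
Fix bases of $H^i(N)/\tors$ and $H^i(M)/\tors$, and let $f_i$ be the matrix of $H^i(f)$ in these bases. It is injective, with cokernel of order $|\det f_i|_q^{-1}$. The long exact sequence and then the snake lemma give
\[
\chi(\cofib f)=\prod_i\left(\frac{\#\operatorname{coker}H^i(f)}{\#\ker H^i(f)}\right)^{(-1)^i}
=\prod_i\left(\frac{\#H^i(M)_{\tors}}{\#H^i(N)_{\tors}}\,|\det f_i|_q^{-1}\right)^{(-1)^i}.
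\]
Divide the same identity for $a$ by this one.
\end{proof}

\subsection{The Splitting of $K_0$}
Let $R$ be a Dedekind domain with fraction field $F$. The augmentation gives an exact sequence of $\Lambda$-bimodules $0\to eR\to\Lambda\to R\to0$, with $eR\cong R[-1]$. Hence each $\Lambda$-module $A$ sits in a natural fiber sequence of $\Lambda$-modules
\begin{equation}\label{aug}
(A\otimes_\Lambda R)[-1]\longrightarrow A\longrightarrow A\otimes_\Lambda R.
\end{equation}
Both of the following lemmas come from this sequence.

\begin{lemma}\label{vanish}
A $\Lambda$-module $A$ that is both perfect and torsion has class $0$ in $K_0(\Arith{R}_{\tors})$.
\end{lemma}

\begin{proof}
The module $A\otimes_\Lambda R$ is perfect over $R$ because $A$ is perfect over $\Lambda$. It vanishes after applying $-\otimes_RF$ because $A$ does. So \eqref{aug} is a sequence of torsion modules, and its outer terms have opposite classes.
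\end{proof}

\begin{lemma}\label{cells}
Any $A\in\Arith{R}$ can be turned into a torsion module by finitely many operations of the form $A\mapsto\cofib(\Lambda[-i]\to A)$.
\end{lemma}

\begin{proof}
Put $G^i(A)=H^i(A\otimes_\Lambda F)$ and $G(A)=\bigoplus_iG^i(A)$. Tensoring \eqref{aug} with $F$ gives a natural exact sequence
\[
\cdots\to G^{i-1}(A)\to H^i(A)\otimes_RF\to G^i(A)\xrightarrow{\ x\ }G^i(A)\to\cdots.
\]
Consider the modules $A$ for which $H^*(A)$ is finitely generated, $G(A)$ is finite-dimensional, and $x$ is nilpotent on $G(A)$. They are closed under shifts, extensions and retracts. They include the torsion modules, where $G=0$, and $\Lambda$, where $G=F$ and $x=0$. So they include all of $\Arith{R}$.

Now induct on $\dim G(A)$. If $G(A)=0$, the exact sequence shows that $A$ is torsion. Otherwise $x$ kills some nonzero $w\in G^i(A)$. A nonzero multiple of $w$ then comes from $H^i(A)$, that is, from a map $\Lambda[-i]\to A$. On $G$ this map is injective with image $Fw$, so its cofiber $A'$ has $G(A')=G(A)/Fw$, which has smaller dimension.
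\end{proof}

Call a map $P\to A$ a \emph{model} of $A$ if $P$ is perfect and $A/P$ is torsion. Every $A\in\Arith{R}$ has one, namely the fiber of the map from $A$ to the torsion module of Lemma \ref{cells}. What remains is a calculus of fractions, of the kind familiar from Verdier quotients.

\begin{proof}[Proof of Theorem \ref{K0}]
First, any map $Q\to A$ with $Q$ perfect factors through a model of $A$. Indeed, choose a model $P'\to A/Q$ and put $P=A\times_{A/Q}P'$. The fiber sequence $Q\to P\to P'$ shows that $P$ is perfect, and $A/P\simeq(A/Q)/P'$ is torsion.

For a model $P\to A$, set
\[
c(A)=[A/P]\in K_0(\Arith{R}_{\tors}).
\]
This does not depend on the model. Given two models $P_1$ and $P_2$, factor $P_1\oplus P_2\to A$ through a third model $P$. The fiber sequence $P/P_j\to A/P_j\to A/P$ shows that the perfect module $P/P_j$ is torsion, so $[A/P_j]=[A/P]$ by Lemma \ref{vanish}.

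Next, let $A\to B\to C$ be a fiber sequence in $\Arith{R}$. Choose a model $P\to A$, and factor $P\to B$ through a model $P'\to B$. Taking cofibers gives a map $P'/P\to C$ and a fiber sequence
\[
A/P\longrightarrow B/P'\longrightarrow C/(P'/P).
\]
Thus $P'/P$ is a model of $C$, and $c(B)=c(A)+c(C)$.

The integer $r(A)=\sum_i(-1)^i\dim G^i(A)$ is also additive. The homomorphism $(r,c)$ sends $\Lambda$ to $(1,0)$ and a torsion module $T$ to $(0,[T])$, so it is a left inverse of the map in the theorem. That map is surjective by Lemma \ref{cells}.
\end{proof}

In particular, for $R=\Z$ or $\Z_q$, Definition \ref{defchi} amounts to
\begin{equation}\label{explicit}
\chi(A,e)=\chi(A/P)\qquad\text{for any model }P\to A.
\end{equation}

\subsection{Agreement with Milne's Definition}
The next statement is not needed for Theorem \ref{main}. It shows that $\chi(-,e)$ is Milne's Euler characteristic whenever the latter is defined.

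\begin{proposition}[{\cite[Proposition 2.17]{Hyslop}}]
Let $R=\Z$ or $\Z_q$, and let $A\in\Arith{R}$. If the complex $(H^*(A),e)$, whose differential is multiplication by $e$, has finite cohomology, then $\chi(A,e)=\chi\bigl((H^*(A),e)\bigr)$.
\end{proposition}

\begin{proof}
The complex $(H^*(A)\otimes_RF,e)$ is exact, so it has a basis of the form $y_1,y_1e,\dots,y_m,y_me$ with $y_j\in H^{d_j}(A)$. The resulting map $P=\bigoplus_j\Lambda[-d_j]\to A$ is injective on cohomology with finite cokernel. It is therefore a model, and $H^*(A/P)=H^*(A)/H^*(P)$. As $(H^*(P),e)$ is exact, $(H^*(A),e)$ is quasi-isomorphic to $(H^*(A/P),e)$. The latter has finite terms, so its Euler characteristic may be computed termwise, which gives $\chi(A/P)$.
\end{proof}

\section{Special Values of $\zeta$ Functions}\label{values}

\subsection{A Formula for Pairs of Maps}
Fix a prime $q$ and take $R=\Z_q$. Let $I$ be the category $\bullet\rightrightarrows\bullet$. An object of the stable $\infty$-category $\Fun(I,\Perf(\Z_q))$ is a \emph{pair}
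\[
E=(a,b\colon N\rightrightarrows M)
\]
of maps of perfect complexes, and cofibers of pairs are computed termwise. Let $\one$ be the constant pair $(1,1\colon\Z_q\rightrightarrows\Z_q)$, and put
\[
\Gamma(E)=\RHom(\one,E)=\varprojlim\nolimits_I E=\fib(a-b\colon N\to M).
\]
The nerve of $I$ is a circle, so the algebra $\RHom(\one,\one)$ is $C(S^1,\Z_q)=\Lambda$. Composition thus makes $\Gamma$ an exact functor from pairs to $\Lambda$-modules, with $\Gamma(\one)=\Lambda$.

Call $E$ \emph{admissible} if $\cofib a$ has finite cohomology. In that case $\Phi=a^{-1}b$ acts on $U^i(E):=H^i(N)[1/q]$, and we define
\[
Z(E,t)=\prod_i\det\bigl(1-t\Phi\mid U^i(E)\bigr)^{(-1)^{i+1}}.
\]
Let $C(E)\in\Q_q^\times$ be the first nonzero coefficient in the Laurent expansion of $Z(E,t)$ in powers of $1-t$.

\begin{theorem}\label{local}
If $E$ is admissible, then $\Gamma(E)\in\Arith{\Z_q}$ and
\[
|C(E)|_q^{-1}=\chi(\Gamma(E),e)\cdot\chi(\cofib a).
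\]
\end{theorem}

\begin{proof}
We induct on $\sum_i\dim U^i(E)$.

Suppose first that $\Phi$ fixes no nonzero vector. Then $a-b$ is an equivalence after inverting $q$, so $\Gamma(E)$ is torsion and $\chi(\Gamma(E),e)=\chi(\cofib(a-b))^{-1}$. Since $C(E)=Z(E,1)$, the formula is Lemma \ref{index} with $f=a-b$.

Otherwise, let $v\in U^i(E)$ be a nonzero fixed vector. After multiplication by a power of $q$, it comes from a class in $H^i(N)$ killed by $a-b$, and hence from $H^i(\Gamma(E))$. This gives a map $\one[-i]\to E$, whose component $\Z_q[-i]\to N$ is that class. Let $E'=(a',b')$ be its cofiber. Then:
\begin{enumerate}
\item $\cofib a'\simeq\cofib a$, because the first map of $\one$ is the identity. In particular $E'$ is admissible.
\item $U^i(E')=U^i(E)/\Q_qv$ and $U^j(E')=U^j(E)$ for $j\ne i$, compatibly with $\Phi$. So $Z(E',t)=(1-t)^{(-1)^i}Z(E,t)$, and $C(E')=C(E)$.
\item There is a fiber sequence $\Lambda[-i]\to\Gamma(E)\to\Gamma(E')$. By induction $\Gamma(E')$ lies in $\Arith{\Z_q}$. Hence so does $\Gamma(E)$, and $\chi(\Gamma(E),e)=\chi(\Gamma(E'),e)$.
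\end{enumerate}
All three terms of the formula are the same for $E$ as for $E'$, where it holds by induction.
\end{proof}

To apply this to $X$, we need an admissible pair with $Z(E,t)=Z(X,p^{-n}t)$. Setting $t=p^{n-s}$ then shows that $C(E)=C(X,n)$.

\subsection{The Case $q=\ell\neq p$}
Let $X$ be separated and of finite type over $\Fp$, with base change $\overline X$ to $\overline{\mathbb F}_p$. The complex $M=R\Gamma_c(\overline X,\Z_\ell)$ is perfect, and its geometric Frobenius $\varphi$ satisfies Grothendieck's trace formula
\begin{equation}\label{trace}
Z(X,t)=\prod_i\det\bigl(1-t\varphi\mid H^i(M)\otimes\Q\bigr)^{(-1)^{i+1}};
\end{equation}
see \cite[Rapport]{SGA}. The pair $E=(1,\,p^{-n}\varphi\colon M\rightrightarrows M)$ has $\cofib a=0$ and $Z(E,t)=Z(X,p^{-n}t)$. By Hochschild--Serre, $R\Gamma_c(X,\Z_\ell(n))=\fib(1-p^{-n}\varphi)=\Gamma(E)$. Theorem \ref{local} gives the following, in which the supports may be dropped if $X$ is proper.

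\begin{corollary}\label{ell}
For all $n\in\Z$, the module $R\Gamma_c(X,\Z_\ell(n))$ lies in $\Arith{\Z_\ell}$, and
\[
|C(X,n)|_\ell^{-1}=\chi(R\Gamma_c(X,\Z_\ell(n)),e).
\]
\end{corollary}

\subsection{The Case $q=p$}
Let $X$ be smooth and proper. The Nygaard filtration on the de Rham--Witt complex consists of the subcomplexes $\Nyg^{\ge k}\subseteq W\Omega^\bullet_X$ with terms $p^{k-j-1}VW\Omega^j_X$ in degrees $j<k$ and $W\Omega^j_X$ in degrees $j\ge k$. Thus $\Nyg^{\ge k}=W\Omega^\bullet_X$ for $k\le0$. The Frobenius $\varphi$ induces maps $\varphi/p^k\colon\Nyg^{\ge k}\to W\Omega^\bullet_X$ for all $k\in\Z$. We use three standard facts.
\begin{enumerate}
\item[(a)] The complex $M=R\Gamma(X,W\Omega^\bullet_X)$ computes crystalline cohomology \cite[II.1.4]{Illusie}. It is perfect over $\Z_p$ and satisfies \eqref{trace} \cite[Chapter VII]{Berthelot}.
\item[(b)] For $k\ge0$ there is a quasi-isomorphism $\Nyg^{\ge k}/\Nyg^{\ge k+1}\simeq\tau^{\le k}\Omega^\bullet_X$ \cite[Lemma 8.2]{BMS}.
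\item[(c)] The Cartier isomorphism identifies the abelian sheaf $\mathcal H^j(\Omega^\bullet_X)$ with $\Omega^j_X$ \cite[Theorem 7.2]{Katz}.
\end{enumerate}
Put $N=R\Gamma(X,\Nyg^{\ge n})$. Let $a\colon N\to M$ be induced by the inclusion, and let $b=\varphi/p^n$. The syntomic complex $R\Gamma(X,\Z_p(n))$ is by definition $\fib(a-b)$.

\begin{corollary}\label{p}
For all $n\in\Z$, the module $R\Gamma(X,\Z_p(n))$ lies in $\Arith{\Z_p}$, and
\[
|C(X,n)|_p^{-1}=\chi(R\Gamma(X,\Z_p(n)),e)\cdot p^{\chi(X,\mathcal O_X,n)}.
\]
\end{corollary}

\begin{proof}
We count as in \cite[Lemma 3.8]{Hyslop}; see \cite{Morin} for an earlier count using derived de Rham cohomology. By (b) and (c), the complex $\cofib a=R\Gamma(X,W\Omega^\bullet_X/\Nyg^{\ge n})$ has a finite filtration with one graded piece $R\Gamma(X,\Omega^j_X)[-j]$ for each $(j,k)$ with $0\le j\le k<n$. These pieces have finite cohomology since $X$ is proper, and a given $j$ occurs $n-j$ times. Therefore
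\[
\chi(\cofib a)=p^{\chi(X,\mathcal O_X,n)},
\]
both sides being $1$ when $n\le0$. Together with (a), this finiteness shows that $N$ is perfect and that $E=(a,b)$ is an admissible pair. Rationally $ba^{-1}=p^{-n}\varphi$, so $Z(E,t)=Z(X,p^{-n}t)$ by (a). Now apply Theorem \ref{local}.
\end{proof}

This completes the proof of Theorem \ref{main}. We close by checking that our conventions match those of the original statement.

\begin{remark}
In \cite{Hyslop}, the complex $R\Gamma(X,\Z_q(n))$ is written as $\RHom(\one_{\mathcal C},\mathcal E)$ and regarded as a module over $\RHom(\one_{\mathcal C},\one_{\mathcal C})$. Here $\mathcal C$ is $\Fun(B\Z,\Perf(\Z_\ell))$ or the category of perfect $F$-gauges over $\Fp$. In either case there is an exact $\Z_q$-linear functor $\Theta$ from $\mathcal C$ to pairs:
\[
\Theta(M,\sigma)=(1,\sigma\colon M\rightrightarrows M),\qquad
\Theta(\mathcal E)=(t^\infty,\varphi u^\infty\colon\mathcal E^0\rightrightarrows\mathcal E^{-\infty}),
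\]
with the notation of \cite[\S2.4]{Hyslop} for $F$-gauges. It sends $\one_{\mathcal C}$ to $\one$, and the object attached to $(X,n)$ to the pair used above. The usual descriptions of $\RHom(\one_{\mathcal C},-)$ as $\fib(1-\sigma)$ and as $\fib(t^\infty-\varphi u^\infty)$ \cite[Remark 4.2.8]{Bhatt} say that $\Theta$ induces an equivalence $\RHom(\one_{\mathcal C},-)\simeq\Gamma\circ\Theta$. Since $\Theta$ respects composition, it identifies the two algebras and the two modules. By \eqref{explicit}, the value of $\chi(-,e)$ does not depend on how the algebra is identified with $\Lambda$. So the Euler characteristics in Theorem \ref{main} are exactly Hyslop's.

Every pair in the image of $\Theta$ is admissible; for $F$-gauges this is because $ut=p$. Theorem \ref{local} therefore also recovers the lifting statements of \cite[Theorem 1.4]{Hyslop}.
\end{remark}

\end{document}
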